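\documentclass[preprint,11pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\begin{document}
\begin{frontmatter}

\title{A short proof that the Eulerian triangle is totally positive of order 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Brenti asserts that all minors of the Eulerian triangle are nonnegative.
Mao recently proved this for the minors of order at most 3, with strict inequality unless the triangular shape forces the minor to vanish.
We give a short, self-contained proof of Mao's theorem, in which Rolle's theorem and one $2\times2$ determinant replace the case analysis.
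The argument also applies to the type $B$, $m$-Stirling and $r$-colored Eulerian triangles.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A real matrix is \emph{totally positive} (TP) if none of its minors is negative, and \emph{totally positive of order $r$} (TP$_r$) if this holds for the minors of order at most $r$.
The books of Karlin~\cite{Kar68} and Pinkus~\cite{Pin10} give the general theory.

Let $A(n,k)$ be the number of permutations of $\{1,\ldots,n+1\}$ having $k$ descents; see Petersen~\cite{Pet15}.
These numbers form the Eulerian triangle
\[
A=[A(n,k)]_{n,k\ge 0}=
\left[\begin{array}{rrrrrr}
1 & & & & & \\
1 & 1 & & & & \\
1 & 4 & 1 & & & \\
1 & 11 & 11 & 1 & & \\
1 & 26 & 66 & 26 & 1 & \\
\vdots & & & & & \ddots
\end{array}\right],
\]
which Brenti~\cite[Conjecture 6.10]{Bre96} conjectured to be TP.
Many related triangles are known to be TP, through planar networks~\cite{Bre95,CFR25} or production matrices~\cite{CLW15}.
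In particular, Chen, Deb, Dyachenko, Gilmore and Sokal~\cite{CDDGS21} treated the reversed Stirling subset triangle and proposed a coefficientwise generalization of the conjecture.
For $A$ itself, the highest order for which we know of a proof is 3, reached by Mao~\cite{Mao26}.

We number rows and columns from 0.
The minor with rows $i_0<\cdots<i_s$ and columns $j_0<\cdots<j_s$ is \emph{admissible} if $j_\ell\le i_\ell$ for every $\ell$.
It is \emph{solid} if its rows are consecutive and its columns are consecutive.
Our purpose is to give a simpler proof of Mao's theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Mao26}}]\label{thm:main}
The matrix $A$ is TP$_3$, and its admissible minors of orders $1$, $2$ and $3$ are strictly positive.
\end{theorem}

Mao reduces the theorem to solid minors and splits a solid minor of order 3 into two summands.
One becomes a sum of Toeplitz minors when the zeros of an Eulerian polynomial are deleted one at a time.
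The other is expanded over all sets of at most three zeros, which leads to a table of sixteen coefficients, verified in an appendix through twelve cases.

We keep Mao's reduction and the device of deleting one zero, but we split the minor differently.
Our second summand has rows $f$, $Lf$, $L^2f$ for a single operator $L$.
These rows are essentially the first Taylor coefficients of a binary form in a fixed direction.
Differentiating the form moves any three consecutive columns to the edge of the coefficient array and keeps the zeros real.
At the edge, the minor reduces to a $2\times2$ determinant of evident sign.
The first summand supplies the strict inequality, and its proof also settles order 2.
Thus we need neither the expansion and its table, nor Newton's inequalities, nor Schur polynomials.
The only fact about $A$ that we assume is its recurrence.

Section~2 contains the reduction to solid minors and two determinantal lemmas.
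Theorem~\ref{thm:main} is proved in Section~3.
Section~4, which is not needed for that proof, treats other Eulerian-type triangles.

\section{Background}

We first reduce the problem to solid minors, and then prepare one lemma for each of the two summands.

\subsection{A criterion for the total positivity of order 3}

Criteria involving only solid minors go back to Fekete; see~\cite[Chapter 2]{Pin10}.
Mao~\cite[Theorem 2.5]{Mao26} proved a triangular version for every order.
Up to order 3, it follows from an observation about convex polygons.

\begin{lemma}\label{lem:convex}
Let $v_i=(a_i,b_i,c_i)$ for $p\le i\le q$, where $a_i>0$ and $b_i/a_i$ is strictly increasing.
Suppose that $\det(v_{i-2},v_{i-1},v_i)\ge0$ for $p+2\le i\le q$, with strict inequality for $i=q$.
Then $\det(v_p,v_i,v_q)>0$ for $p<i<q$.
\end{lemma}

\begin{proof}
Put $P_i=(b_i/a_i,\,c_i/a_i)$.
For $h<i<j$, the sign of $\det(v_h,v_i,v_j)$ is that of the slope of $P_iP_j$ minus the slope of $P_hP_i$.
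So the edges of the path $P_p\cdots P_q$ have nondecreasing slopes, and the last slope exceeds all the others.
The slope of a chord is a mean, with positive weights, of the slopes of the edges it spans.
Hence $P_iP_q$ has a larger slope than $P_pP_i$.
\end{proof}

\begin{proposition}\label{prop:solid}
Let $M=[M(n,k)]_{n,k\ge0}$ be lower triangular, and let $r\in\{2,3\}$.
If the admissible solid minors of order at most $r$ are positive, then so are all admissible minors of order at most $r$, and $M$ is TP$_r$.
\end{proposition}

\begin{proof}
A minor with $i_\ell<j_\ell$ vanishes, since its first $\ell+1$ rows are supported on $\ell$ columns.
So only admissible minors need attention.

Let $j_0<j_1$.
The ratio $M(n,j_1)/M(n,j_0)$ is zero for $j_0\le n<j_1$.
For $n\ge j_1$ it is the product of the ratios $M(n,k+1)/M(n,k)$ with $j_0\le k<j_1$, each of which is positive and strictly increasing in $n$.
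This settles order 2.

Now let $r=3$, and fix columns $j_0<j_1<j_2$.
The minor on rows $n,n+1,n+2$ is zero if $j_2>n+2$.
Otherwise it is positive, by Lemma~\ref{lem:convex} applied to
\[
\bigl(M(n+2,j),\,M(n+1,j),\,M(n,j)\bigr),\qquad j=j_2,\,j_2-1,\ldots,j_0.
\]
Here the hypotheses of the lemma are inequalities for admissible solid minors, because reversing both the rows and the columns preserves a determinant.

Finally, take any admissible rows $i_0<i_1<i_2$, and put $v_n=(M(n,j_0),M(n,j_1),M(n,j_2))$.
For $j_0\le n<j_1$ this vector is a positive multiple of $(1,0,0)$, so we may assume that $i_0\ge j_1-1$.
By the two preceding paragraphs, Lemma~\ref{lem:convex} then applies to $v_{i_0},v_{i_0+1},\ldots,v_{i_2}$ and gives $\det(v_{i_0},v_{i_1},v_{i_2})>0$.
\end{proof}

\subsection{Inequalities for real-rooted polynomials}

Let $\cP$ be the set of polynomials $c\prod_{i=1}^n(1+r_ix)$ with $n\ge0$ and $c,r_1,\ldots,r_n>0$.
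For $f,g\in\cP$, write $f\prec g$ if $\deg g=\deg f+1$, the zeros of $g$ are simple, and a zero of $f$ lies strictly between any two of them.
With $[x^k]f$ denoting the coefficient of $x^k$ in $f$, put
\[
\cD_k(f_0,\ldots,f_{s-1})=\det\bigl([x^{k+j}]f_i\bigr)_{0\le i,j\le s-1}.
\]

The first lemma belongs to the classical theory of totally positive Toeplitz and Hurwitz matrices~\cite{AESW51,Asn70,Kem82}.
We prove the strict form that we need.

\begin{lemma}\label{lem:interlace}
If $f\prec g$ and $0\le k\le\deg f$, then $\cD_k(f,g)>0$ and $\cD_k(f,g,xg)>0$.
\end{lemma}

\begin{proof}
For $h\in\cP$, consider the coefficient matrix of $h,xh,\ldots,x^{s-1}h$, with columns indexed by $\mathbb Z$.
We claim that its minors of order $s$ are nonnegative, and that
\[
\tau_k(h):=\cD_k(h,xh,\ldots,x^{s-1}h)>0\qquad(0\le k\le\deg h).
\]
This is clear for constant $h$.
Multiplying $h$ by $1+rx$ adds to each column $r$ times the preceding one.
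By multilinearity in the columns, the minors stay nonnegative and $\tau_k((1+rx)h)\ge\tau_k(h)+r^s\tau_{k-1}(h)$.
The claim follows by induction.

Let $-1/r_i$ run over the zeros of $g$, and put $g_i=g/(1+r_ix)$.
Lagrange interpolation gives $f=\sum_ic_ig_i$ with $c_i=f(-1/r_i)/g_i(-1/r_i)$.
We have $c_i>0$, because $f$ and $g_i$ have equally many zeros to the right of $-1/r_i$.
Since $g=g_i+r_ixg_i$, row operations give
\[
\cD_k(f,g)=\sum_ic_ir_i\,\cD_k(g_i,xg_i),\qquad
\cD_k(f,g,xg)=\sum_ic_ir_i^2\,\cD_k(g_i,xg_i,x^2g_i).
\]
Both sums are positive by the claim.
\end{proof}

For a power series $H(y,z)$, put $\Delta(H)=\det\bigl([z^iy^j]H\bigr)_{0\le i,j\le2}$.

\begin{lemma}\label{lem:product}
If $H=\prod_{i=1}^d(t_i+a_iy+b_iz)$ with all $t_i,a_i,b_i\ge0$, then $\Delta(H)\le0$.
\end{lemma}

\begin{proof}
By continuity and scaling, we may assume that every $t_i$ equals 1.
Multiplying $H$ by a series in $y$ alone, or in $z$ alone, with constant term 1 is a unitriangular column or row operation, and so preserves $\Delta(H)$.
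Writing $w_i=a_ib_i$, we may therefore replace $H$ by
\[
\prod_i\frac{1+a_iy+b_iz}{(1+a_iy)(1+b_iz)}
=\prod_i\left(1-\frac{w_i\,yz}{(1+a_iy)(1+b_iz)}\right).
\]
The first row and the first column of the matrix are now $(1,0,0)$, and hence
\[
\Delta(H)=
\begin{vmatrix}
-\sum_i w_i&\sum_i a_iw_i\\[3pt]
\sum_i b_iw_i&\ \sum_{i<j}w_iw_j-\sum_i w_i^2
\end{vmatrix}.
\]
The product of the diagonal entries is $\sum_iw_i^3-3\sum_{i<j<\ell}w_iw_jw_\ell$.
The product of the other two entries is at least $\sum_ia_ib_iw_i^2=\sum_iw_i^3$.
Thus $\Delta(H)\le0$.
\end{proof}

\begin{remark}
If $H(y,z)=h(y+z)$, then $\Delta(H)$ is a positive multiple of the Hankel determinant $\det(h^{(i+j)}(0))_{0\le i,j\le2}$.
This special case, for which we claim no novelty, is the order 3 instance of a conjecture of Karlin on the signs of such determinants.
That conjecture is false in general; see Craven and Csordas~\cite{CC05}.
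\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

For real $\gamma$, define the operator $L_\gamma f=\gamma xf+x(1-x)f'$, so that
\begin{equation}\label{eq:L}
L_\gamma\,x^j=j\,x^j+(\gamma-j)\,x^{j+1}.
\end{equation}
Let $A_n(x)=\sum_kA(n,k)x^k$.
The standard recurrence
\[
A(n+1,k)=(k+1)A(n,k)+(n-k+2)A(n,k-1)
\]
then reads
\begin{equation}\label{eq:rec}
A_{n+1}=(1+L_{n+1})A_n,\qquad A_0=1.
\end{equation}
The next lemma goes back to Frobenius~\cite{Fro10}, and we recall the usual proof (compare~\cite{LW07}).

\begin{lemma}\label{lem:frobenius}
For every $n\ge0$, the polynomial $A_n$ lies in $\cP$ and has degree $n$, and $A_n\prec A_{n+1}$.
\end{lemma}

\begin{proof}
Suppose that $A_n\in\cP$ has degree $n$ and zeros $\xi_1>\cdots>\xi_n$.
By~\eqref{eq:L} and~\eqref{eq:rec}, $A_{n+1}$ has degree $n+1$ and positive coefficients.
So it is positive at 0 and has sign $(-1)^{n+1}$ near $-\infty$.
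Also, $A_{n+1}(\xi_i)=\xi_i(1-\xi_i)A_n'(\xi_i)$ has sign $(-1)^i$.
Thus $A_{n+1}$ has a zero in each of the $n+1$ open intervals into which the $\xi_i$ divide the negative axis, and the lemma follows by induction.
\end{proof}

\subsection{Total positivity of order 2}

\begin{proposition}\label{prop:tp2}
The admissible minors of $A$ of orders $1$ and $2$ are positive.
\end{proposition}

\begin{proof}
The solid ones are $A(n,k)$ and $\cD_k(A_n,A_{n+1})$ with $0\le k\le n$.
They are positive by Lemmas~\ref{lem:frobenius} and~\ref{lem:interlace}, so Proposition~\ref{prop:solid} applies.
\end{proof}

\subsection{Total positivity of order 3}

The operator in~\eqref{eq:rec} changes from one row to the next.
We first consider what happens when it is held fixed.
The proof uses the familiar homogeneous form of the Eulerian recurrence, in terms of $\partial_x+\partial_y$; see, for example,~\cite{HV12}.

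\begin{lemma}\label{lem:fixed}
Let $f\in\cP$, let $N\ge\deg f$ be an integer, and put $L=L_N$.
Then $\cD_k(f,Lf,L^2f)\ge0$ for every $k\ge0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:L}, $L$ preserves the space of polynomials of degree at most $N$.
If $k+2>N$, the last column of the determinant is therefore zero.
So assume that $m=N-k-2\ge0$.

Homogenize by $x^j\mapsto x^jy^{N-j}$.
Then $f$ becomes $F(x,y)=y^Nf(x/y)$, and by~\eqref{eq:L} the operator $L$ becomes $x\partial$, where $\partial=\partial_x+\partial_y$.
Since $(x\partial)^2=x\partial+x^2\partial^2$, the polynomials
\[
f_0=f,\qquad f_1=Lf,\qquad f_2=L^2f-Lf
\]
become $F$, $x\partial F$ and $x^2\partial^2F$.
Taylor's formula gives, for $0\le i\le 2$ and $0\le j\le N$,
\[
[z^iy^{j}]\,F(1+z,y+z)=\frac1{i!}\,[y^{j}]\,(\partial^iF)(1,y)=\frac1{i!}\,[x^{N-j}]f_i.
\]
Differentiate $m$ times with respect to $y$.
The polynomial $H(y,z)=(\partial_y^mF)(1+z,y+z)$ then satisfies
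\[
[z^iy^j]\,H=\frac{(m+j)!}{i!\,j!}\,[x^{k+2-j}]f_i\qquad(0\le i,j\le2).
\]
Up to positive row and column factors, this is the matrix of $\cD_k(f_0,f_1,f_2)$ with its three columns reversed.
Hence $\cD_k(f,Lf,L^2f)=\cD_k(f_0,f_1,f_2)$ is a positive multiple of $-\Delta(H)$.

The polynomial $F(1,y)=y^Nf(1/y)$ has degree $N$ and a positive leading coefficient, and its zeros are real and nonpositive.
By Rolle's theorem, the zeros of its $m$th derivative are also real and nonpositive.
By homogeneity, $\partial_y^mF=c\prod_{i=1}^{k+2}(y+t_ix)$ with $c>0$ and $t_i\ge0$.
Therefore
\[
H=c\prod_{i=1}^{k+2}\bigl(t_i+y+(1+t_i)z\bigr),
\]
and $\Delta(H)\le0$ by Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:solid} and~\ref{prop:tp2}, we need only show that $\cD_k(A_n,A_{n+1},A_{n+2})>0$ for $0\le k\le n$.
Put $L=L_{n+1}$.
Since $L_{n+2}=L+x$, recurrence~\eqref{eq:rec} gives
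\[
A_{n+1}=(1+L)A_n,\qquad A_{n+2}=xA_{n+1}+(1+L)^2A_n.
\]
Expanding the last row by linearity and applying row operations, we obtain
\begin{equation}\label{eq:split}
\cD_k(A_n,A_{n+1},A_{n+2})=\cD_k(A_n,A_{n+1},xA_{n+1})+\cD_k(A_n,LA_n,L^2A_n).
\end{equation}
The first summand is positive by Lemmas~\ref{lem:frobenius} and~\ref{lem:interlace}.
The second is nonnegative by Lemma~\ref{lem:fixed}.
\end{proof}

\section{Extensions to Eulerian-type triangles}

With one more step, the argument allows the parameter of $L_\gamma$ to be nonintegral.

\begin{theorem}\label{thm:general}
Let $\lambda>0$ and $\gamma_0>0$, and suppose that $\gamma_{n+1}-\gamma_n$ is a positive integer for every $n\ge0$.
Define $B_n(x)=\sum_kB(n,k)x^k$ by
\[
B_{n+1}=(\lambda+L_{\gamma_n})B_n,\qquad B_0=1.
\]
Then $[B(n,k)]_{n,k\ge0}$ is TP$_3$, and its admissible minors of order at most $3$ are positive.
\end{theorem}

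Up to a scaling of the rows, this is a special case of~\cite[Theorem 4.1]{Mao26}, which allows any nondecreasing real sequence with $\gamma_n>n$.
We do not reprove that more general statement.
The special case covers all three families of~\cite[Corollary 4.2]{Mao26}, whose row polynomials are $\lambda^{-n}B_n$ for the following parameters:
\begin{itemize}
\item[\rm(i)] the Eulerian triangle of type $B$~\cite{Bre94}, with $\lambda=1/2$ and $\gamma_n=n+1/2$;
\item[\rm(ii)] the $m$-Stirling Eulerian triangle~\cite{HV12} for $m\ge1$, with $\lambda=1$ and $\gamma_n=m(n+1)$;
\item[\rm(iii)] the $r$-colored Eulerian triangle~\cite{Ste94} for $r\ge2$, with $\lambda=1/r$ and $\gamma_n=n+1-1/r$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\gamma_n>n$, the proof of Lemma~\ref{lem:frobenius} gives $B_n\prec B_{n+1}$, and orders 1 and 2 follow as before.
Put $L=L_{\gamma_n}$.
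In place of~\eqref{eq:split} we have
\[
\cD_k(B_n,B_{n+1},B_{n+2})=(\gamma_{n+1}-\gamma_n)\,\cD_k(B_n,B_{n+1},xB_{n+1})+\cD_k(B_n,LB_n,L^2B_n).
\]
For $k=n$ the left side is a product of three positive diagonal entries.
By Lemma~\ref{lem:interlace} and Proposition~\ref{prop:solid}, it remains to show that the last summand is nonnegative for $0\le k<n$.

We first check that $G_n(x)=\sum_{j=0}^n\Gamma(\gamma_n+1-j)B(n,j)x^j$ lies in $\cP$.
With $\theta=x\,d/dx$, comparison of coefficients gives
\[
G_{n+1}=(\gamma_n+1-\theta)(\gamma_n+2-\theta)\cdots(\gamma_{n+1}-\theta)\,(\lambda+x+\theta)\,G_n.
\]
Let $G\in\cP$ and $c>\deg G$.
The functions $|x|^\lambda e^xG(x)$ and $|x|^{-c}G(x)$ tend to zero at $-\infty$, and the first also vanishes at 0.
Applying Rolle's theorem to them on the negative axis shows that $(\lambda+x+\theta)G$ and $(c-\theta)G$ lie in $\cP$.
Hence $G_n\in\cP$ by induction.

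Now put $N=k+2\le n+1$, and define a linear map $W$ by
\[
Wx^j=\frac{\Gamma(\gamma_n+1-j)}{(N-j)!}\,x^j\quad(0\le j\le N),\qquad Wx^j=0\quad(j>N).
\]
By~\eqref{eq:L}, we have $WL=L_NW$.
So $\cD_k(B_n,LB_n,L^2B_n)$ is a positive multiple of $\cD_k(f,L_Nf,L_N^2f)$, where $f=WB_n$.
Moreover,
\[
y^Nf(1/y)=G_n(d/dy)\,\frac{y^N}{N!}.
\]
Each factor $1+r\,d/dy$ of $G_n(d/dy)$ preserves the real-rootedness of a polynomial $p$, by Rolle's theorem applied to $e^{y/r}p(y)$; this is the Hermite--Poulain theorem.
Thus $f$ is real-rooted.
Its coefficients are nonnegative and $f(0)>0$, so $f\in\cP$, and Lemma~\ref{lem:fixed} gives the required inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AESW51}
M. Aissen, A. Edrei, I.J. Schoenberg, A. Whitney, On the generating functions of totally positive sequences, Proc. Natl. Acad. Sci. USA 37 (1951) 303--307.

\bibitem{Asn70}
B.A. Asner, On the total nonnegativity of the Hurwitz matrix, SIAM J. Appl. Math. 18 (1970) 407--414.

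\bibitem{Bre94}
F. Brenti, $q$-Eulerian polynomials arising from Coxeter groups, European J. Combin. 15 (1994) 417--441.

\bibitem{Bre95}
F. Brenti, Combinatorics and total positivity, J. Combin. Theory Ser. A 71 (1995) 175--218.

\bibitem{Bre96}
F. Brenti, The applications of total positivity to combinatorics, and conversely, in: Total Positivity and Its Applications (Jaca, 1994), Math. Appl. 359, Kluwer, Dordrecht, 1996, pp. 451--473.

\bibitem{CDDGS21}
X. Chen, B. Deb, A. Dyachenko, T. Gilmore, A.D. Sokal, Coefficientwise total positivity of some matrices defined by linear recurrences, S\'em. Lothar. Combin. 85B (2021), Art. 30.

\bibitem{CFR25}
X. Chen, L. Fu, J. Ruan, A unified planar network approach to total positivity of combinatorial matrices and real-rootedness of polynomials, arXiv:2512.08369, 2025.

\bibitem{CLW15}
X. Chen, H. Liang, Y. Wang, Total positivity of recursive matrices, Linear Algebra Appl. 471 (2015) 383--393.

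\bibitem{CC05}
T. Craven, G. Csordas, Karlin's conjecture and a question of P\'olya, Rocky Mountain J. Math. 35 (2005), no. 1.

\bibitem{Fro10}
G. Frobenius, \"Uber die Bernoullischen Zahlen und die Eulerschen Polynome, Sitzungsber. K\"onigl. Preuss. Akad. Wiss. (1910) 809--847.

\bibitem{HV12}
J. Haglund, M. Visontai, Stable multivariate Eulerian polynomials and generalized Stirling permutations, European J. Combin. 33 (2012) 477--487.

\bibitem{Kar68}
S. Karlin, Total Positivity, Vol. I, Stanford University Press, Stanford, 1968.

\bibitem{Kem82}
J.H.B. Kemperman, A Hurwitz matrix is totally positive, SIAM J. Math. Anal. 13 (1982) 331--341.

\bibitem{LW07}
L.L. Liu, Y. Wang, A unified approach to polynomial sequences with only real zeros, Adv. in Appl. Math. 38 (2007) 542--560.

\bibitem{Mao26}
J. Mao, Eulerian triangle is totally positive of order 3, arXiv:2608.29224, 2026.

\bibitem{Pet15}
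T.K. Petersen, Eulerian Numbers, Birkh\"auser, New York, 2015.

\bibitem{Pin10}
A. Pinkus, Totally Positive Matrices, Cambridge Tracts in Mathematics 181, Cambridge University Press, Cambridge, 2010.

\bibitem{Ste94}
E. Steingr\'imsson, Permutation statistics of indexed permutations, European J. Combin. 15 (1994) 187--205.

\end{thebibliography}

\end{document}
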